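\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{{\mathbb{R}}}

\begin{document}
\title{Large spanning disks and double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass, Snoeyink and Thurston found unknotted polygons $K_n$ in $\RR^3$,
with at most $10n+9$ edges, that bound no embedded piecewise-linear disk
with fewer than $2^{n-1}$ triangles. We give a short proof of their
theorem, using a double branched cover, a $2\times2$ matrix and an
innermost circle.
\end{abstract}

\maketitle

\section{Introduction.}

An unknotted polygon in $\RR^3$ bounds an embedded piecewise-linear (PL)
disk. How fast must the number of triangles in the disk grow with the
number of edges of the polygon? Hass, Snoeyink and Thurston \cite{HST}
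showed that exponential growth can be forced. For each $n\ge1$ they gave a
polygon $K_n$ with two properties.
\begin{itemize}
\item $K_n$ has no more than $10n+9$ edges and is unknotted.
\item Every embedded PL disk bounded by $K_n$ has $2^{n-1}$ or more
triangles.
\end{itemize}
They showed moreover that one fixed line meets every piecewise-smooth
spanning disk at least $2^{n-1}$ times. This paper gives a short proof of
all these statements, for the same polygons. They are collected in
Theorem~\ref{main}.

The theorem limits the efficiency of unknotting algorithms that write out a
spanning disk triangle by triangle. In the other direction, an unknotted
polygon with $n$ edges always bounds an embedded disk with at most $C^{n^2}$
triangles, for an absolute constant $C$ \cite{HLT}. If the genus of the
spanning surface is unrestricted, then $7n^2$ triangles suffice \cite{HL}.

An exponential lower bound was first announced by Snoeyink \cite{Sno}, for
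different curves. The only complete proof known to us is the one in
\cite{HST}. It builds a standard spanning disk and counts the intersections
of that disk with the line by means of an invariant train track and a
criterion on 2-gons. It then compares an arbitrary disk with the standard
one, by following level curves through the saddles of a Morse function.

The proof below needs none of these steps. It looks at a single horizontal
plane, and at the double cover of $S^3$ branched along $K_n$. In the cover
the plane becomes a torus and any spanning disk becomes a sphere. An
innermost essential circle of intersection bounds on one side of the torus.
This determines its homology class, and the class alone forces exponentially
many intersections with a lift of the line.

The ingredients are classical. The use of the double cover for two-bridge
knots goes back to Seifert and Schubert \cite{Sch}. The innermost circle
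argument is a homological form of a standard one, and the closest model is
Lemma~2.5 of Pardon's paper on the distortion of knots \cite{Par}. Meridians
of Fibonacci slope are a known source of large normal disks in triangulated
solid tori, see \cite[\S6]{Lac}. What we add is the observation that these
ideas apply directly to the preimage of an arbitrary disk spanning $K_n$.

All spanning disks in this paper are embedded. A disk is
\emph{piecewise-smooth} if it has a finite triangulation in which each
closed triangle is smoothly embedded. Homology has integer coefficients.

\section{The polygons $K_n$}
\label{polygons}

We recall the construction of \cite{HST}. Mark the points
$$
p_1=(-2,0),\quad p_2=(-1,0),\quad p_3=(1,0),\quad p_4=(2,0)
$$
in the $xy$-plane. For $i=1,2$, let $\gamma_i$ be the segment from $p_i$ to
$p_{i+1}$, and let $\tau_i$ be the counterclockwise half-twist about
$\gamma_i$.

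Let $\alpha$ be the following copy of the braid $\sigma_1\sigma_2^{-1}$ in
the slab $0\le z\le1$. Three of its strands are straight, and run from
$(p_2,1)$ to $(p_1,0)$, from $(p_3,1)$ to $(p_2,0)$, and from $(p_4,1)$ to
$(p_4,0)$. The remaining strand has three edges, with vertices
$$
(p_1,1),\quad (-1,-1,\tfrac23),\quad (0,1,\tfrac13),\quad (p_3,0).
$$
(Any two middle vertices giving the same braid would do.) As $z$ falls from
$1$ to $0$, the first point passes the second on the side $y<0$ and then the
third on the side $y>0$. This motion extends to a compactly supported
isotopy of the plane from the identity to
$$
\varphi=\tau_2^{-1}\circ\tau_1 .
$$

To form $K_n$, stack $n$ copies of $\alpha$ in $0\le z\le n$ and adjoin
their mirror image in the plane $z=0$. Then close up the ends with four
caps, each made of two edges. At height $n$, join $p_1$ to $p_2$ through the
vertex $(p_1,n+2)$, and $p_3$ to $p_4$ through $(p_3,n+1)$. At height $-n$,
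join $p_2$ to $p_3$ through $(p_2,-n-1)$, and $p_1$ to $p_4$ through
$(p_2,-n-2)$.

Let $L_n$ be the curve with the same caps and four vertical strands. It is a
simple closed polygon in the $xz$-plane. Running the isotopy above $n$ times
as $z$ falls from $n$ to $0$ gives homeomorphisms $h_z$ of the plane, with
$h_z$ the identity for $z\ge n$ and $h_0=\varphi^n$. The homeomorphism
$$
J(x,y,z)=\bigl(h_{|z|}(x,y),\,z\bigr)
$$
of $\RR^3$ preserves heights, takes $L_n$ to $K_n$, and restricts to
$\varphi^n$ on the plane $z=0$.

Write $F_k$ for the Fibonacci numbers, with $F_1=F_2=1$. Since
$F_{k+2}\ge2F_k$, we have $F_{2n}\ge2^{n-1}$.

\begin{theorem}[Hass--Snoeyink--Thurston]
\label{main}
Let $n\ge1$.
\begin{enumerate}
\item The polygon $K_n$ is a trivial knot.
\item It has at most $10n+9$ edges.
\item Every piecewise-smooth disk spanning $K_n$ has at least
$F_{2n}\ge2^{n-1}$ points on the $y$-axis.
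\item Every triangulated PL disk spanning $K_n$ has at least
$F_{2n}\ge2^{n-1}$ triangles.
\end{enumerate}
\end{theorem}

In \S\ref{torus} we compute two homology classes in the double cover. In
\S\ref{disks} we show that every spanning disk detects one of them, and
deduce the theorem. The degenerate case $n=0$ is discussed in the closing
remarks.

\section{The action of $\varphi$ on a torus}
\label{torus}

In $S^3=\RR^3\cup\{\infty\}$, let $\Sigma$ be the sphere
$\{z=0\}\cup\{\infty\}$, and let $B\subset\Sigma$ be the circle formed by
the $y$-axis and $\infty$. Let $\pi:M\to S^3$ be the double cover branched
along $K_n$. The surface $T=\pi^{-1}(\Sigma)$ is the double cover of
$\Sigma$ branched at $p_1,\dots,p_4$, so it is a torus. It divides $M$ into
two parts $V_+$ and $V_-$, which lie over the upper and lower balls bounded
by $\Sigma$. Call a simple closed curve on $T$ \emph{essential} if it is
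nonzero in $H_1(T)$.

We use three standard facts.
\begin{enumerate}
\item[(a)] \emph{If an embedded arc in $\Sigma$ joins two branch points and
misses the other two, then its preimage is an essential simple closed
curve.} Indeed, the complement of this curve is a double cover of a disk
with two branch points. It is therefore connected, and the curve does not
separate $T$.

\item[(b)] \emph{The counterclockwise half-twist about such an arc lifts to
a Dehn twist about its preimage $c$. With $T$ suitably oriented, each such
twist acts on $H_1(T)$ by $u\mapsto u+(c\cdot u)\,c$.} Here the dot denotes
algebraic intersection number. See \cite[\S9.4 and Proposition~6.3]{FM}.

\item[(c)] \emph{The double cover of a ball branched along a trivial pair of
arcs is a solid torus.} Indeed, a disk between the arcs cuts the ball into
two balls, each containing one unknotted arc. Each of these is covered by a
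ball, and the two covering balls are glued, orientably, along two disks.
\end{enumerate}

The preimages of $\gamma_1$ and $\gamma_2$ cross once, at the point over
$p_2$. Orient them so that their classes $a,b\in H_1(T)$ satisfy
$a\cdot b=1$. Then $a,b$ is a basis of $H_1(T)$.

\begin{lemma}
\label{meridians}
The kernels of $H_1(T)\to H_1(V_+)$ and $H_1(T)\to H_1(V_-)$ are generated,
respectively, by
$$
m_+=F_{2n-1}\,a+F_{2n}\,b
\qquad\text{and}\qquad
m_-=F_{2n}\,a+F_{2n+1}\,b .
$$
\end{lemma}

\begin{proof}
The planar curve $L_n$ meets each ball bounded by $\Sigma$ in a trivial pair
of arcs, and hence so does $K_n=J(L_n)$. By (c), $V_+$ and $V_-$ are solid
tori, and both kernels are infinite cyclic.

The upper arc of $L_n$ from $p_1$ to $p_2$, together with $\gamma_1$, bounds
a flat disk $\Delta$ that misses the other upper arc. The preimage of
$J(\Delta)$ consists of two disks glued along a boundary arc. It is thus a
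disk in $V_+$, and its boundary is the preimage of $\varphi^n(\gamma_1)$.
This essential simple closed curve represents a primitive class, so it
generates the first kernel. In the same way, the lower arc from $p_2$ to
$p_3$ shows that the preimage of $\varphi^n(\gamma_2)$ generates the second.

By (b), the lift of $\tau_1$ fixes $a$ and sends $b$ to $a+b$, while the
lift of $\tau_2^{-1}$ fixes $b$ and sends $a$ to $a+b$. So $\varphi$ has a
lift sending $a$ to $a+b$ and $b$ to $a+2b$. The two generators are
therefore the columns of
$$
\begin{pmatrix}1&1\\1&2\end{pmatrix}^{n}
=\begin{pmatrix}F_{2n-1}&F_{2n}\\F_{2n}&F_{2n+1}\end{pmatrix},
$$
as claimed.
\end{proof}

\begin{corollary}
\label{count}
If an essential curve $c\subset T$ is null-homologous in $V_+$ or in $V_-$,
then $\pi(c)$ contains at least $F_{2n}$ points of $B$.
\end{corollary}

\begin{proof}
The circle $B$ bounds the half $x\le0$ of $\Sigma$. This is a disk
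neighborhood of $\gamma_1$ containing only the branch points $p_1,p_2$, and
its preimage is an annulus with core $\pi^{-1}(\gamma_1)$. A boundary circle
$\widetilde B$ of this annulus has class $\pm a$ and maps one-to-one onto
$B$.

By Lemma~\ref{meridians}, the class of $c$ is a nonzero multiple of $m_+$ or
$m_-$. Since $a\cdot m_+=F_{2n}$ and $a\cdot m_-=F_{2n+1}$, the curve $c$
meets $\widetilde B$ in at least $|a\cdot c|\ge F_{2n}$ points. These have
distinct images in $B$.
\end{proof}

\section{A lower bound for disks spanning $K_n$}
\label{disks}

The next lemma is the heart of the proof. It is purely topological, and
needs no smoothness.

\begin{lemma}
\label{innermost}
Let $D$ be a disk spanning $K_n$. Suppose that $D\cap\Sigma$ is a disjoint
union of two arcs, properly embedded in $D$, and finitely many circles. Then
$D$ has at least $F_{2n}$ points on the $y$-axis.
\end{lemma}

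\begin{proof}
The interior of $D$ is simply connected and misses $K_n$, so it has two
disjoint lifts to $M$. Thus $S=\pi^{-1}(D)$ consists of two copies of $D$
glued along their boundary, and is a sphere. It meets $T$ in finitely many
disjoint circles. By (a), the circles lying over the two arcs are essential.

Among the disks in $S$ bounded by essential circles of $S\cap T$, choose one
that is minimal under inclusion. Call it $E$, and let $c=\partial E$. Every
circle of $S\cap T$ in the interior of $E$ is then zero in $H_1(T)$. Remove
from $E$ the open subdisks that these circles bound. What remains is a
compact planar surface $P$ whose interior is connected and misses $T$. So
$P$ lies in $V_+$ or in $V_-$. All its boundary circles other than $c$ are
null-homologous in $T$, and therefore $c$ is null-homologous in $V_+$ or in
$V_-$. Since $\pi(c)\subset D$, Corollary~\ref{count} gives the result.
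\end{proof}

It remains only to put a given disk in general position.

\begin{proof}[Proof of Theorem~\ref{main}]
The homeomorphism $J$ takes a planar curve to $K_n$, which proves (1). The
caps have eight edges and the strand through $p_4$ is a single edge. Each of
the $2n$ layers contributes five more, which proves (2).

Let $\ell_{s,t}$ denote the line $\{x=s,\ z=t\}$. Near height $0$ the curve
$K_n$ consists of four strands that are monotone in $z$ and stay away from
the plane $x=0$. For small $s$ and $t$, sliding along these strands and then
slightly in the $x$-direction gives a homeomorphism of $\RR^3$ that
preserves $K_n$, takes the plane $z=t$ to the plane $z=0$, and takes
$\ell_{s,t}$ to the $y$-axis. So Lemma~\ref{innermost} holds equally for the
plane $z=t$ and the line $\ell_{s,t}$.

Let $D$ be a spanning disk made of finitely many smooth faces and edges. By
Sard's theorem, almost every plane $z=t$ misses the vertices of $D$ and is
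transverse to its edges and faces. Such a plane meets $D$ in a compact
1-manifold, whose boundary for small $t$ is the four points of $K_n$ at that
height. The lemma then applies, and gives
\begin{equation}
\label{generic}
\#(D\cap\ell_{s,t})\ge F_{2n}
\quad\text{for almost every $(s,t)$ near $(0,0)$.}
\tag{$*$}
\end{equation}

Almost every line $\ell_{s,t}$ meets each triangle of a given PL disk at
most once, so \eqref{generic} proves (4). If $D$ meets the $y$-axis only
transversely and at interior points of faces, then it meets all nearby
parallel lines in the same number of points. In this case \eqref{generic}
also proves (3).

The general case of (3) reduces to this one. We may assume that $D$ has
finitely many points on the $y$-axis. Let $q$ be one of them, and subdivide
so that $q$ is a vertex. In each smoothly parametrized triangle at $q$, the
distance from $q$ increases along all rays from that vertex, in a
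neighborhood of the vertex. Hence a small round ball centered at $q$ meets
$D$ in a subdisk, and its boundary sphere meets $D$ in a single
piecewise-smooth circle that misses the $y$-axis. This circle bounds two
disks on the sphere. The $y$-axis crosses the sphere twice, transversely, so
it meets one of these disks at most once. Replace the subdisk by that
spherical disk. Doing this at each $q$ gives a spanning disk of the kind
just treated, with no more points on the $y$-axis than $D$ had.
\end{proof}

\noindent
{\bf Remarks:}
\begin{enumerate}
\item In \cite{HST} the theorem is stated for $n\ge0$ with the bound
$2^{n-1}$, and the proof takes $n$ positive. For $n=0$, assertions (1), (2)
and (4) are immediate, since $K_0$ is a planar octagon and any disk has at
least one triangle. Assertion (3) does require $n\ge1$, because the flat
disk bounded by $K_0$ misses the $y$-axis.

\item In the proof of Lemma~\ref{innermost}, each of the two circles lying
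over the arcs is essential and is disjoint from or equal to $c$. Each is
therefore homologous on $T$ to $\pm c$, and Corollary~\ref{count} applies to
both. So the bounds in (3) and (4) can be doubled to $2F_{2n}$. Growth like
the $2n$-th power of the golden ratio is already noted in \cite{HST}, where
the matrix of Lemma~\ref{meridians} appears acting on train track weights.
\end{enumerate}

\end{document}
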